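\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\aut{\operatorname{aut}}
\def\map{\operatorname{map}}
\def\Iso{\operatorname{Iso}}
\def\res{\operatorname{res}}
\def\pr{\operatorname{pr}}
\def\ad{\mathrm{ad}}

\title[The stable range for linear spheres]{The exact stable range for the self equivalences of linear spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ and $U$ be orthogonal representations of a compact Lie group $G$.
We find the exact connectivity of the join map $\aut_G(S(V))\to\aut_G(S(V\oplus U))$ on identity components, in terms of fixed subspaces and Weyl groups.
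The proof uses a product decomposition over orbit types which holds in all positive degrees.
For $G$ finite and $V$ complex we compute the rank of $\pi_k\aut_G(S(V)^{*n})$ for all $k,n\geq1$.
If $\gamma$ is the least gap between fixed subspaces, this group has explicitly bounded order for $k\leq 2n\gamma-2$ and is infinite for $k=2n\gamma-1$.
\end{abstract}

\maketitle

\section{Introduction}

For a $G$-space $X$ we write $\aut_G(X)$ for the monoid of equivariant self homotopy equivalences, based at the identity. A subscript $1$ denotes the identity component.
A map of connected spaces is \emph{$m$-connected} if it is bijective on $\pi_k$ for $k<m$ and surjective on $\pi_m$. Its \emph{connectivity} is the largest such $m$.
When no group acts, suspension $\aut(S^d)_1\to\aut(S^{d+1})_1$ has connectivity $d$.
So one knows both the limit of the groups $\pi_k\aut(S^d)$, which is the $k$-th stable stem, and the range in which it is attained.

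Now let $V$ and $U$ be non-zero orthogonal representations of a compact Lie group $G$.
Their unit spheres satisfy $S(V\oplus U)=S(V)*S(U)$, and suspension is replaced by
\[
j\colon\aut_G(S(V))_1\to\aut_G(S(V\oplus U))_1,\qquad f\mapsto f*1.
\]
We write $nV$ for the sum of $n$ copies of $V$, so that $S(nV)=S(V)^{*n}$.

Stabilization of the sequence $\{\pi_k\aut_G(S(nV))\}_n$ was proved by Schultz for cyclic groups \cite{Sc} and by Becker and Schultz for free actions \cite{BS}. In the presence of a fixed point it follows from Hauschild's suspension theorem \cite{H1}.
For $G$ finite, $V$ complex and $k\geq1$, Klaus \cite{Kl} and \"Unl\"u and Yal\c{c}\i n \cite{UY} showed that these groups are finite for $n\gg0$, and Libman \cite[Theorem 1.2]{L1} showed that their orders are eventually bounded.
Libman later proved stabilization for all real representations of finite groups and, following a suggestion of Crabb, identified the limit \cite{L2}. That theorem too is stated for $n$ sufficiently large.
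Kirstein and Kremer \cite[\S3]{KK} give connectivity estimates for the join of free homotopy representations of finite groups.

We determine the exact range, for all compact Lie groups and arbitrary isotropy.
Let $\Iso(V)$ be the set of isotropy groups of the points of $S(V)$. For $H\leq G$ put $W_H=N_GH/H$.

\begin{defn}\label{def c}
Let $c(V,U)$ be the least of the following integers.
\begin{itemize}
\item[(i)] $\dim W_H$, for $H\in\Iso(V\oplus U)\setminus\Iso(V)$.
\item[(ii)] $\dim V^H-\dim V^K+\dim\big((N_GH\cap N_GK)/H\big)$, for $H<K$ in $\Iso(V)$ such that $H=K\cap G_u$ for some $u\in U$.
\item[(iii)] $\dim V^H+\dim W_H-1+\epsilon_H$, for $H\in\Iso(V)$ with $U^H\neq0$. Here $\epsilon_H=1$ if $H\in\Iso(U)$ and $W_H$ is finite of odd order, and $\epsilon_H=0$ otherwise.
\end{itemize}
\end{defn}

The following is our main result. It is proved in Section \ref{sec main}.

\begin{thm}\label{thm main}
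If $c(V,U)\geq2$, then the connectivity of
\[
j\colon\aut_G(S(V))_1\to\aut_G(S(V\oplus U))_1
\]
is exactly $c(V,U)-1$.
\end{thm}

The hypothesis only says that the asserted range contains a positive degree.
The term $\epsilon_H$ is already visible for free actions. If $G$ acts freely on $S(V)$, $\dim V\geq3$ and $U=V$, the connectivity is $\dim V-1$ when $G$ is finite of odd order, and $\dim V+\dim G-2$ otherwise.

To prove exactness we must rule out cancellation between different orbit types.
Let $S(V)^{>H}$ be the set of points whose isotropy group strictly contains $H$. Let $F_H(V)$ be the monoid of $W_H$-maps $S(V^H)\to S(V^H)$ which are the identity on $S(V)^{>H}$. It is a point unless $H\in\Iso(V)$.

\begin{thm}\label{thm split}
For every $V$ there is a zigzag of weak equivalences
\[
\aut_G(S(V))_1\ \simeq\ \prod_{(H)}F_H(V)_1,
\]
the product being over conjugacy classes. It carries $j$ to the product of the join maps $F_H(V)_1\to F_H(V\oplus U)_1$.
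\end{thm}

This is an unstable form of tom Dieck's splitting \cite{tD75}.
The idea of splitting by extending maps over a tubular neighbourhood of a stratum comes from earlier work; see \cite{Ru,H2,RS}. Here we need it for unbased spheres and compatibly with joins.

Let $\F$ be the set of pointwise stabilizers of the non-zero subspaces of $V$, and put
\[
\omega_k(V)=\bigoplus_{(H)\subseteq\F}\pi_k^s(BW_H^{\ad}).
\]
Here $BW^{\ad}$ is the Thom space of the adjoint bundle, which is $BW_+$ if $W$ is finite.
The next statement extends the limits found in \cite{BS} and \cite{L2} to non-free actions of compact Lie groups.

\begin{cor}\label{cor limit}
Let $k\geq1$ and $n\geq\max\{k+3,\dim V\}$. Then the join map $\pi_k\aut_G(S(V)^{*n})\to\pi_k\aut_G(S(V)^{*(n+1)})$ is an isomorphism, and both groups are isomorphic to $\omega_k(V)$.
\end{cor}

We now turn to the setting of \cite{L1}, where $G$ is finite and $V$ is complex. Then $\omega_k(V)$ is finite for $k\geq1$.
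Let $\LL$ be the $G$-poset consisting of $0$ and the subspaces $V^H$.
For $E'\subsetneq E$ in $\LL$ let $(E',E)$ denote the order complex of the open interval, with the convention $\tilde H_{-1}(\emptyset;\QQ)=\QQ$.
Let $\gamma$ be the least value of $\dim_\CC E/E'$.
Let $r$ be the number of conjugacy classes of $H\in\Iso(V)$ with $\dim_\CC V^H=\gamma$ and $|W_H|$ even.

\begin{thm}\label{thm complex}
Let $G$ be finite, $V\neq0$ complex and $k,n\geq1$. Write $\Pi_{k,n}=\pi_k\aut_G(S(V)^{*n})$.
\begin{enumerate}
\item $\Pi_{k,n}$ is a finitely generated abelian group of rank
\[
\sum_{E'\subsetneq E}\dim\tilde H_{2n\dim_\CC(E/E')-k-2}\big((E',E);\QQ\big)^{G_{E',E}}.
\]
The sum is over the $G$-orbits of pairs in $\LL$, and $G_{E',E}$ is the stabilizer of the pair.
\item If $k\leq2n\gamma-3$ then $\Pi_{k,n}\cong\omega_k(V)$.
\item If $k=2n\gamma-2$ then $\Pi_{k,n}$ maps onto $\omega_k(V)$ with kernel a quotient of $(\ZZ/2)^r$.
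\item If $k=2n\gamma-1$ then $\Pi_{k,n}$ is infinite.
\item If $n\gamma\geq2$, then $\aut_G(S(V)^{*n})_1\to\aut_G(S(V)^{*(n+1)})_1$ has connectivity $2n\gamma-1$ when $r=0$, and $2n\gamma-2$ when $r>0$.
\end{enumerate}
\end{thm}

Thus the bound in \cite[Theorem 1.2]{L1} can be taken to be $2^r|\omega_k(V)|$. It holds as soon as $2n\gamma\geq k+2$, and no bound holds when $2n\gamma=k+1$.
There is also a statement which is uniform in $V$.

\begin{cor}\label{cor uniform}
Let $G$ be finite and $k\geq1$. For a real representation $V$, the group $\pi_k\aut_G(S(V))$ depends only on the multiplicities of the irreducible representations in $V$, truncated at $k+3$.
In particular only finitely many groups occur, and $\{\pi_k\aut_G(S(V_n))\}_n$ stabilizes for every chain $V_1\subseteq V_2\subseteq\cdots$.
\end{cor}

The last assertion needs no hypothesis of infinite multiplicity, as is made in \cite{L2}.
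We consider only linear spheres and positive degrees. The non-linear spheres of \cite[Theorem 7.1]{L1}, and the statements in \cite{L2} about other components, are not treated here.

\section{Orbit types and spaces of sections}\label{sec prelim}

All subgroups are closed, and $H<K$ means proper inclusion. We use the following facts from \cite{Br}.
A representation has finitely many orbit types. The points of a given orbit type in a smooth $G$-manifold form a submanifold with an invariant tubular neighbourhood. No subgroup is conjugate to a proper subgroup of itself.
Finally, $(G/K)^H$ is a finite union of $N_GH$-orbits, so the groups $K\in\Iso(V)$ which contain $H$ fall into finitely many $N_GH$-conjugacy classes.

The subsets of spheres which we define by isotropy conditions are semialgebraic.
A compact invariant semialgebraic set has a finite equivariant CW structure in which finitely many given closed invariant semialgebraic subsets are subcomplexes \cite{PS,Il}. Hence the restriction maps between mapping spaces below are fibrations.

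The first lemma is standard obstruction theory \cite[II.3]{tD87}, applied to the pair $(D^k,S^{k-1})\times(X,A)$. Cohomology is taken with compact supports and local coefficients.

\begin{lem}\label{lem obs}
Let $W$ be a compact Lie group, and let $(X,A)$ be a finite relative $W$-CW complex with cells $W\times D^i$, $i\leq b$. Put $Q=(X\setminus A)/W$.
Fix a $W$-map $f\colon X\to Z$, and let $\Gamma(Z)$ be the space of $W$-maps which agree with $f$ on $A$. Let $q>b$ and $q\geq2$.
\begin{enumerate}
\item If $Z$ is $(q-1)$-connected, then $\pi_k\Gamma(Z)=0$ for $k<q-b$ and $\pi_{q-b}\Gamma(Z)\cong H^b_c(Q;\pi_qZ)$.
\item Let $(Z',Z)$ be a $(q-1)$-connected pair of connected $W$-spaces such that $\pi_1Z$ acts trivially on $\pi_q(Z',Z)$. Then $\pi_k(\Gamma(Z'),\Gamma(Z))=0$ for $1\leq k<q-b$, and $\pi_{q-b}(\Gamma(Z'),\Gamma(Z))\cong H^b_c(Q;\pi_q(Z',Z))$.
\end{enumerate}
The isomorphisms are natural.
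\end{lem}

Since $b$ is the top degree, $H^b_c(Q;\pi)\otimes\ZZ/2=H^b_c(Q;\ZZ/2)$ whenever the coefficient group $\pi$ is $\ZZ$ or $\ZZ/2$.

Let $E$ and $D$ be Euclidean spaces of dimensions $d+1\geq2$ and $l\geq1$.
Let $\Lambda$ be the space of maps from the cone on $S(D)$ to $S(E)*S(D)$ which extend the inclusion of $S(D)$.
Let $\eta\colon S(E)\to\Lambda$ send $x$ to the cone with apex $x$. It is $O(E)\times O(D)$-equivariant. For $l=1$ this description of the join is also used in \cite{L2}.

\begin{lem}\label{lem james}
The pair $(\Lambda,S(E))$ is $(2d-1)$-connected. The group $\pi_{2d}(\Lambda,S(E))$ is $\ZZ/2$ if $d$ is odd and $l\geq2$, and $\ZZ$ otherwise, and $\pi_1S(E)$ acts trivially on it. Enlarging $D$ induces a surjection on this group.
\end{lem}

\begin{proof}
Choose $x_0\in S(E)$ and collapse the contractible subspace $x_0*S(D)$ of the target. This gives an equivalence $\Lambda\to\Omega^l(S^d\wedge S^l)$ which carries $\eta$ to the iterated suspension map.
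For that map the assertions are theorems of Freudenthal and James \cite{Ja}. When $d=1$ the group is $\pi_{l+2}S^{l+1}$.
\end{proof}

The next lemma is classical.

\begin{lem}\label{lem classical}
For $d,l\geq1$ the map $\aut(S^d)_1\to\aut(S^{d+l})_1$ has connectivity $d$.
\end{lem}

\begin{proof}
To see that it is $d$-connected we may assume $l=1$. It factors as
\[
\map(S^d,S^d)\to\map(S^d,\Lambda)\to\map(S^{d+1},S^{d+1}).
\]
The first relative homotopy group of the left map is $H^d(S^d;H_{2d}(\Lambda))\cong\ZZ$, in degree $d$.
The middle space is the fibre of evaluation at the two poles, with base $S^{d+1}\times S^{d+1}$.
The boundary of a generator of $\pi_{d+1}S^{d+1}$ is represented by the concatenation map $S^d\times S^d\to\Omega S^{d+1}\times\Lambda\to\Lambda$.
This is an isomorphism on $H_{2d}$, because $H_*(\Omega S^{d+1})$ is a polynomial ring. So the boundary kills the first relative group, and the composite is $d$-connected.

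For any $l$, the Stiefel--Whitney class $w_{d+2}$ is non-zero on $B\aut(S^{d+l})_1$ and restricts to zero on $B\aut(S^d)_1$. Hence the map is not $(d+1)$-connected.
\end{proof}

We also use the Pontryagin--Thom construction.
Let $W$ act orthogonally on $E$, and freely on an invariant open set $M\subseteq S(E)$. Put $B=M/W$ and $\tau=TM/W\cong TB\oplus\ad$.
Let $F$ be the space of $W$-maps $S(E)\to S(E)$ which are the identity outside $M$.
Stereographic projection from $x$ sends $x$ to $\infty$ and $-x$ to $0$. It makes $F$ a space of sections of the fibrewise one-point compactification of $\tau$, whose zero sets are compact.
Taking transverse zero sets identifies $\pi_kF$ with the cobordism group of closed submanifolds $N\subseteq B\times\RR^k$ equipped with an isomorphism between the normal bundle of $N$ and $\tau|_N$.
Relative homotopy groups are described in the same way using a half-space, and maps from a compact manifold $T$ to $F$ using $B\times T$.

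\section{An unstable splitting}\label{sec split}

Let $\M(V)$ be the monoid of $G$-maps $f\colon V\to V$ such that $f(tv)=tf(v)$ for $t\geq0$ and $f^{-1}(0)=\{0\}$.
Normalization deforms it onto the submonoid $\map_G(S(V),S(V))$ of norm preserving maps, and the join becomes $f\mapsto f\oplus1_U$.
In this section we use the corresponding model for $F_H(V)$.
We put $X=S(V)$ and write $f=1+g$, regarding $g$ as a map on $X$.

Let $C_H=G\cdot V^H$. This closed set is invariant under multiplication by real scalars.
Let $V_{(H)}$ be the manifold of non-zero vectors of orbit type $(H)$, which is open in $C_H$, and let $X_{(H)}=X\cap V_{(H)}$.

\begin{defn}
Let $P_H(V)\subseteq\M(V)$ consist of the maps $1+g$ such that $g$ takes values in $C_H$, and $g(x)=0$ unless $G_x$ is conjugate to a subgroup of $H$.
\end{defn}

Since $G_{(v,u)}\leq G_v$, the join maps $P_H(V)$ into $P_H(V\oplus U)$. Restriction to $V^H$ defines a map $\res\colon P_H(V)\to F_H(V)$ which commutes with joins.

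\begin{prop}\label{prop ext}
The map $\res$ is an isomorphism on $\pi_k$ for all $k\geq1$.
\end{prop}

\begin{proof}
Let $T$ be a pointed sphere or disc. By a family we mean a pointed map from $T$, written $g(t,x)$.
A family in $F_H(V)$ extends uniquely by equivariance to a map $g\colon T\times(X\cap C_H)\to C_H$ which vanishes outside $T\times X_{(H)}$. Put
\[
Z=\{(t,x): x+\lambda g(t,x)=0\text{ for some }\lambda\in[0,1]\}.
\]
This is a compact invariant subset of $(T\setminus*)\times X_{(H)}$.
If $x\notin C_H$ and $y\in C_H$ then $x+\lambda y\neq0$. So for maps $g$ with values in $C_H$, the condition $x+g(t,x)\neq0$ need only be checked for $x\in X\cap C_H$. For the same reason a family in $P_H(V)$ has the same set $Z$ as its restriction.

A \emph{cut-off} is an invariant function $\rho\colon T\times X\to[0,1]$ equal to $1$ on $Z$. It can be chosen with compact support in any invariant neighbourhood of $Z$.
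The linear homotopy from $g$ to $\rho g$ stays in $F_H(V)$, or in $P_H(V)$, as the case may be.

Let $p\colon O\to X_{(H)}$ be the retraction of an invariant open tubular neighbourhood in $X$. The isotropy groups in $O$ are conjugate to subgroups of $H$, so $O\cap C_H=X_{(H)}$.
Given a family $g$ in $F_H(V)$, choose a cut-off supported in $T\times O$ and set
\[
\tilde g(t,x)=\rho(t,x)\,g(t,p(x)),
\]
extended by zero. This is a family in $P_H(V)$ with restriction $\rho g$. Hence $\res_*$ is surjective.

We claim that two families $g_0,g_1$ in $P_H(V)$ with the same restriction are homotopic.
At a point $(t,x)\in Z$ their common value is a non-zero multiple of $x$, and so lies in $V_{(H)}$.
Let $p'$ be the retraction of an invariant tubular neighbourhood of $V_{(H)}$ in $V$.
There is an invariant neighbourhood of $Z$ in $(T\setminus*)\times O$ on which $g_0$ and $g_1$ take values in $V_{(H)}$ and the segment between them lies in the domain of $p'$.
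For a cut-off $\rho$ supported there,
\[
\rho\cdot p'\big((1-s)g_0+sg_1\big),\qquad 0\leq s\leq1,
\]
takes values in $C_H$ and agrees with $\rho g_0$ on $T\times(X\cap C_H)$. It is therefore a homotopy in $P_H(V)$ from $\rho g_0$ to $\rho g_1$. This proves the claim.

Finally, let $g$ be a family in $P_H(V)$ over $S^k$ whose restriction extends to a family $h$ in $F_H(V)$ over $D^{k+1}$. Form $\tilde h$ with a cut-off $\rho$.
Over $S^k$ the families $\tilde h$ and $\rho g$ have the same restriction. By the claim, $g$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm split}]
List the conjugacy classes $(H_1),\dots,(H_m)$ in $\Iso(V\oplus U)$ so that $H_i$ is not conjugate to a subgroup of $H_s$ when $i<s$.
Let $X_s=X_{(H_1)}\cup\dots\cup X_{(H_s)}$, and let $\M_s\subseteq\M(V)$ consist of the maps which are the identity on $X_s$. Thus $\M_0=\M(V)$ and $\M_m$ is a point.

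Restriction $\M_{s-1}\to F_{H_s}(V)$ is a fibration with fibre $\M_s$, and $P_{H_s}(V)\subseteq\M_{s-1}$.
By Proposition \ref{prop ext} its long exact sequence splits, giving
\[
\pi_k\M_{s-1}=\pi_kP_{H_s}(V)\oplus\pi_k\M_s\qquad(k\geq1).
\]
Composition in a monoid induces addition on homotopy groups. Hence the map
\[
\prod_sP_{H_s}(V)\to\M(V),\qquad(f_1,\dots,f_m)\mapsto f_1\circ\dots\circ f_m,
\]
is a weak equivalence on identity components, as is the product of the maps $\res$.
The same holds for $V\oplus U$, and both maps commute strictly with $f\mapsto f\oplus1_U$.
\end{proof}

\section{The key lemma}\label{sec key}

Fix $H\in\Iso(V\oplus U)$, and put $F=F_H(V)$ and $F'=F_H(V\oplus U)$. The join embeds $F$ in $F'$.
If $U^H=0$ then $F=F'$, so we assume $U^H\neq0$. Let $c_H$ be the least of the integers in Definition \ref{def c} which belong to this $H$.

\begin{lem}\label{lem key}
If $c_H\geq2$, then $\pi_k(F',F)$ vanishes for $1\leq k<c_H$ and is non-zero for $k=c_H$.
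\end{lem}

The proof occupies the rest of the section. Write
\begin{gather*}
W=W_H,\qquad E=V^H,\qquad D=U^H,\qquad S'=S(E\oplus D),\\
w=\dim W,\qquad d=\dim E-1,\qquad l=\dim D,\qquad e=d+w.
\end{gather*}
Let $B$ and $B'$ be the orbit manifolds of the sets of points with isotropy group $H$ in $S(E)$ and in $S'$.
Put
\[
A=S(V)^{>H},\qquad A'=S(V\oplus U)^{>H},\qquad A''=A*S(D).
\]
Then $A'\subseteq A''\subseteq S'$. Let $F''\subseteq F'$ consist of the maps which are the identity on $A''$, so that $F\subseteq F''\subseteq F'$. We study the two inclusions separately.

\medskip\noindent\emph{Step 1: the pair $(F'',F)$.}
If $H\notin\Iso(V)$ then $F$ and $F''$ are points.
Suppose that $H\in\Iso(V)$. Then $d\geq1$, since $d=0$ would give $w=0$ and $c_H\leq1$.
By adjunction, $F''$ is the space of $W$-maps $S(E)\to\Lambda$ which equal $\eta$ on $A$, and $F\subseteq F''$ is induced by $\eta$.
The manifold $B$ has dimension $d-w$. By Lemmas \ref{lem obs} and \ref{lem james},
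\begin{equation}\label{eq first}
\begin{gathered}
\pi_k(F'',F)=0\quad(1\leq k<e),\\
\Pi:=\pi_e(F'',F)\cong H_c^{d-w}\big(B;\pi_{2d}(\Lambda,S(E))\big).
\end{gathered}
\end{equation}
In particular $\Pi\otimes\ZZ/2\cong H^{d-w}_c(B;\ZZ/2)\neq0$.

\medskip\noindent\emph{Step 2: the pair $(F',F'')$.}
Let $R$ be the space of $W$-maps $A''\to S'$ which are the inclusion on $A'$. Restriction $F'\to R$ is a fibration with fibre $F''$.
Put $Y=A''\setminus A'$. If $Y$ is empty then $F'=F''$. Otherwise put $b=\dim Y/W$ and $a=d+l-b$. We compute $a$, and show that
\begin{equation}\label{eq top}
H^b_c(Y/W;\ZZ/2)\neq0.
\end{equation}

If $H\notin\Iso(V)$ then $Y/W=B'$ is a manifold, so \eqref{eq top} holds and $a=w$.

Suppose that $H\in\Iso(V)$. The points $(v,u)\in Y$ with $v=0$ form the open subset $Y_0$ of $S(D)$ on which the isotropy group is $H$. It is non-empty exactly when $H\in\Iso(U)$, and then
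\[
d+l-\dim Y_0/W=e+1.
\]
At any other point of $Y$, the group $K=G_v$ is as in Definition \ref{def c}(ii).
For such a group $K$ put $L=(N_GH\cap N_GK)/H$ and
\[
Y_K=\{y\in S(V^K\oplus D):G_y=H\},\qquad
O_K=\{(v,u)\in Y_K: v\neq0,\ G_v=K\}.
\]
Both are non-empty open subsets of $S(V^K\oplus D)$ on which $L$ acts freely, and $Y_K$ is closed in $Y$.
So $\theta\colon Y_K/L\to Y/W$ is a proper map from a manifold.

If $(v,u)\in Y_K$ and $\nu\in N_GH$ carries it into $O_K$, then $K\leq G_v=\nu^{-1}K\nu$, which forces $\nu\in N_GK$.
Hence every point of $\theta(O_K/L)$ has exactly one preimage under $\theta$. Moreover
\[
d+l-\dim O_K/L=\dim V^H-\dim V^K+\dim L\leq e.
\]
The space $Y/W$ is the union of $Y_0/W$ and finitely many sets $\theta(O_K/L)$. We conclude that:
\begin{itemize}
\item if some $K$ as in (ii) exists, then $a=c_H\leq e$;
\item if no such $K$ exists and $H\in\Iso(U)$, then $Y=Y_0$ and $a=e+1$;
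\item if no such $K$ exists and $H\notin\Iso(U)$, then $Y$ is empty.
\end{itemize}
In the second case $Y/W$ is a manifold and \eqref{eq top} is clear.
In the first, choose $K$ with $\dim O_K/L=b$. The semialgebraic set $\theta(O_K/L)$ has the same dimension as $Y/W$, so it contains an open subset of $Y/W$ homeomorphic to $\RR^b$. Over this subset $\theta$ is a homeomorphism. Therefore the composite
\[
H^b_c(\RR^b;\ZZ/2)\to H^b_c(Y/W;\ZZ/2)\xrightarrow{\theta^*}H^b_c(Y_K/L;\ZZ/2)
\]
is non-zero, which proves \eqref{eq top}.

In all cases with $Y\neq\emptyset$ we have $a\geq c_H\geq2$, and Lemma \ref{lem obs} applied to $R$ gives
\begin{equation}\label{eq second}
\pi_k(F',F'')=0\quad(1\leq k<a),\qquad
\pi_a(F',F'')\cong H^b_c(Y/W;\pi_{d+l}S')\neq0.
\end{equation}

\medskip\noindent\emph{Step 3: reduction to a free action.}
If $H\notin\Iso(V)$, the lemma is \eqref{eq second}. If $Y$ is empty then $c_H=e$ and the lemma is \eqref{eq first}.
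If some $K$ as in (ii) exists then $a\leq e$. The exact sequence of the triple then shows that $\pi_k(F',F)=0$ for $k<a$ and that $\pi_a(F',F)$ maps onto $\pi_a(F',F'')\neq0$.

It remains to treat the case in which $H\in\Iso(V)\cap\Iso(U)$ and no such $K$ exists.
If $G_u=H$ then $H=K\cap G_u$ for every $K>H$. So $H$ is maximal in $\Iso(V)$, the set $A$ is empty, and $W$ acts freely on $S(E)$.
Thus $B$ is a closed connected manifold, $\Pi$ is cyclic and $c_H=e+\epsilon_H$.
The groups $\pi_k(F',F)$ vanish for $k<e$, and there is an exact sequence
\begin{multline}\label{eq triple}
\pi_{e+1}(F'',F)\to\pi_{e+1}(F',F)\to\pi_{e+1}(F',F'')\\
\xrightarrow{\ \partial\ }\Pi\to\pi_e(F',F)\to0.
\end{multline}
(This is a sequence of groups even if $e=1$. In that case components of $F$ and $F''$ are detected by the degree, so $\Pi$ is the cokernel of $\pi_1F\to\pi_1F''$.)

We describe generators of the source of $\partial$.
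In the Pontryagin--Thom picture, $F''$ corresponds to the open subset $B''=B'\setminus(Y/W)$. This is the total space of the vector bundle $\delta=S(E)\times_WD$ over $B$.
The inclusion $F\subseteq F''$ sends a submanifold over $B$ to itself and adds the identity of $\delta$ to its normal isomorphism. Indeed, $f*1$ sends $(v,u)$ to its antipode only if $u=0$, and it is the identity in the $D$ direction.
The isomorphism \eqref{eq second} counts intersections with the manifold $Y/W$. So $\pi_{e+1}(F',F'')$ is generated by choosing, for each $u\in Y$, any class which meets $Y/W$ transversally in the single point $Wu$.

For $u\in Y$ let
\[
\Delta=\{(v,tu):v\in E,\ t\geq0,\ |v|^2+t^2=1\}\subseteq S'.
\]
This is a $(d+1)$-disc with boundary $S(E)$, and all its points have isotropy group $H$.
The projection $\pr\colon\Delta\to B'$ meets $Y/W$ only at $u$, and does so transversally.

\medskip\noindent\emph{Step 4: $W$ is infinite.}
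Here $e\geq d+1$, so we may embed $\Delta$ as the standard hemisphere in the half-space $\RR^e\times[0,\infty)$, with normal bundle $\RR^w$.
The graph of $\pr$ is a submanifold of $B'\times\RR^e\times[0,\infty)$ with normal bundle $\pr^*TB'\oplus\RR^w$.
The principal $W$-bundle is trivialized over $\Delta$, so $\RR^w\cong\pr^*\ad$. The graph therefore represents one of our generators.

Its boundary lies in $B\times\RR^e$. There $TB'=TB\oplus\delta$, and the normal isomorphism is the sum of one over $B$ and the identity of $\delta$.
So the boundary comes from $\pi_eF$. Thus $\partial=0$ and $\pi_e(F',F)\cong\Pi\neq0$.

\medskip\noindent\emph{Step 5: $W$ is finite of even order.}
Here $e=d=c_H\geq2$, and we must show that $\pi_d(F',F)\neq0$.
Replacing $U$ by $U\oplus U$ induces a surjection on $\Pi$, by Lemma \ref{lem james}, and hence on $\pi_d(F',F)$, by \eqref{eq triple}. So we may assume $l\geq2$.
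Then there is a point $z\in B''$ outside $\pr(\Delta)$.

Consider the disjoint union in $B'\times\Delta$ of the graph of $\pr$ and $\{z\}\times\Delta$. Give the graph its canonical normal isomorphism with $TB'$, and give $\{z\}\times\Delta$ the one defined by a reflection of $T_zB'$.
This is a family of configurations of one positive and one negative particle, as in \cite{Mc}. It defines a map
\[
\varphi\colon(\Delta,S(E))\to(F',F'').
\]
The two particles cancel along an arc in the connected manifold $B''$, so $\varphi(S(E))\subseteq F''_1$. Hence $\varphi$ represents one of our generators.

Over $S(E)$ the configuration depends only on the image in $B$. So $\varphi|_{S(E)}$ factors, up to homotopy, through the covering $S(E)\to B$.
This covering has even degree, so $\varphi|_{S(E)}$ represents zero in $H_d(F''_1;\ZZ/2)$.
By the relative Hurewicz theorem, $H_d(F''_1,F_1;\ZZ/2)\cong\Pi\otimes\ZZ/2\cong\ZZ/2$.
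It follows that the image of $\partial$ lies in $2\Pi$, and therefore $\pi_d(F',F)\neq0$.

\medskip\noindent\emph{Step 6: $W$ is finite of odd order.}
Here $e=d$ and $c_H=d+1$. Let a bar denote the same objects formed from $E$ and $D$ for the trivial group. Forgetting the action maps \eqref{eq triple} to its barred version.

If $W\neq1$, then $d$ is odd and $l\geq2$, because $W$ has odd order and acts freely on $S(E)$ and on $Y$. So the coefficient group in \eqref{eq first} is $\ZZ/2$.
Whether or not $W$ is trivial, $\Pi\to\bar\Pi$ is therefore an isomorphism, and multiplication by $|W|$ is bijective on $\bar\Pi$.
Since $W$ preserves orientations, the map on the sources of $\partial$ and $\bar\partial$ is
\[
H^{l-1}_c(Y/W;\ZZ)\to H^{l-1}(S(D);\ZZ).
\]
Its source is infinite and its image is $|W|\cdot H^{l-1}(S(D);\ZZ)$. (If $l=1$ then $W=1$ and $Y=S(D)$.)
By Lemma \ref{lem classical}, $\bar\partial$ is surjective. Hence so is $\partial$, and $\pi_d(F',F)=0$.

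If $\partial$ is not injective then $\pi_{d+1}(F',F)\neq0$, as required.
Suppose that $\partial$ is injective. Then $\Pi$ is infinite, so $W=1$ and $(F'',F)=(\bar F'',\bar F)$.
The displayed map is now surjective, so $\bar\partial$ is injective too. Consequently $\pi_{d+1}(F'',F)$ maps onto $\pi_{d+1}(\bar F',\bar F)$, which is non-zero by Lemma \ref{lem classical}.
This surjection factors through $\pi_{d+1}(F',F)$, so that group is non-zero. The proof of Lemma \ref{lem key} is complete. \qed

\section{The rational homotopy groups}\label{sec rational}

Together with Theorem \ref{thm split}, the following proposition expresses the rational homotopy groups of $\aut_G(S(V))$ in terms of the strata, for every $G$ and $V$.
We keep the notation $W$, $E$, $d$, $A$ and $B$ of Section \ref{sec key}. Let $\QQ^\tau$ be the local system on $B$ given by the action of $W$ on the orientations of $E$.

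\begin{prop}\label{prop rational}
Let $H\in\Iso(V)$ and $k\geq1$. The abelian group $\pi_kF_H(V)$ is finitely generated, and
\[
\pi_kF_H(V)\otimes\QQ\cong
\begin{cases}
H_c^{d-k}(B;\QQ^\tau)&d\text{ odd},\\
H_c^{d-k}(B;\QQ^\tau)\oplus H_c^{2d-1-k}(B;\QQ)&d\text{ even},
\end{cases}
\]
unless $d$ is even, $W=1$ and $A=\emptyset$. In that case $F_H(V)=\map(S^d,S^d)$.
\end{prop}

\begin{proof}
We may assume $d\geq1$. The skeleta of the finite free pair $(S(E),A)$ give the Federer spectral sequence \cite{Fe,Sc}
\[
H^p_c(B;\pi_qS(E))\Rightarrow\pi_{q-p}F_H(V).
\]
Its terms are finitely generated and vanish for $p>\dim B$.
Rationally only the row $q=d$ and, for $d$ even, the row $q=2d-1$ are non-zero. The group $W$ acts on the coefficients of the first by the degree, and on those of the second by its square.

As $\dim B\leq d$, the only possible differential is $H^0_c(B;\QQ^\tau)\to H^d_c(B;\QQ)$, with $d$ even. Its source vanishes unless $A=\emptyset$.
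If $A=\emptyset$ and $W\neq1$, then $W$ acts freely on an even-dimensional sphere. It reverses the orientation, so the source vanishes again.
\end{proof}

For finite groups the cohomology of the strata is given by the equivariant Goresky--MacPherson formula of Sundaram and Welker \cite[Theorem 2.5]{SW}. We need the following case.
Let a finite group $W$ act unitarily on $E$, preserving a finite family of complex subspaces which contains $E$ and is closed under intersection. Let $M$ be the complement of the proper members. Then for $k\geq1$
\begin{equation}\label{eq SW}
H^k(M;\QQ)\cong\bigoplus_{E'\subsetneq E}\tilde H_{2\dim_\CC(E/E')-k-2}\big((E',E);\QQ\big)
\end{equation}
as $W$-modules, where $W$ permutes the summands.

\section{The main result}\label{sec main}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm split}, the map $j$ is equivalent to a finite product of the maps $F_H(V)_1\to F_H(V\oplus U)_1$.
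If $U^H=0$ this factor is the identity. Otherwise its connectivity is $c_H-1$, by Lemma \ref{lem key}.
The connectivity of a product is the least of the connectivities of its factors, and $c(V,U)=\min_Hc_H$.
\end{proof}

The isotropy group of a tuple of vectors is the pointwise stabilizer of their span. Hence $\Iso(nV)=\F$ for $n\geq\dim V$.
If $G$ is finite this holds for all $n\geq1$, since a generic vector of a subspace has the pointwise stabilizer as its isotropy group.
Note also that $V^K\subsetneq V^H$ whenever $H<K$ are in $\F$.

\begin{proof}[Proof of Corollary \ref{cor limit}]
Consider Definition \ref{def c} for the pair $(nV,V)$ with $n\geq\dim V$. There are no integers of type (i), those of type (ii) are at least $n$, and those of type (iii) are at least $n-1$.
So $c(nV,V)\geq n-1\geq k+2$, and the join map is bijective on $\pi_k$.

By Theorem \ref{thm split} it remains to show that $\pi_kF_H(nV)\cong\pi_k^s(BW^{\ad})$ for $H\in\F$, $W=W_H$ and $n$ large.
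Let $M\subseteq S(nV^H)$ be the set of points with isotropy group $H$, and let $B=M/W$.
The group $\pi_kF_H(nV)$ is the cobordism group of closed manifolds $N\subseteq B\times\RR^k$ of dimension $k-\dim W$ with normal bundle $TB\oplus\ad$.
When $\dim B\geq k+3$, general position identifies it with the bordism group of maps $N\to B$ with a stable trivialization of $TN\oplus\ad$. This is $\pi_k^s(B^{\ad})$.

The complement of $M$ in the sphere is a finite union of sets $W\cdot S(nV^K)$ with $K>H$ in $\F$, each of codimension at least $n-\dim G$.
So $M$ is highly connected for large $n$, and hence so is the classifying map $B\to BW$. Therefore $\pi_k^s(B^{\ad})\cong\pi_k^s(BW^{\ad})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm complex}]
(1) The map $H\mapsto V^H$ is a bijection from $\Iso(V)=\Iso(nV)$ to $\LL\setminus\{0\}$, and $N_GH$ is the stabilizer of $V^H$ as a subspace.
For $nV$ all the spheres $S(nV^H)$ have odd dimension and the Weyl groups preserve their orientations.
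By Proposition \ref{prop rational} and Poincar\'e duality, the rank of $\pi_kF_H(nV)$ is $\dim H^k(M;\QQ)^{W_H}$. Here $M$ is the complement in $nV^H$ of the subspaces $nE'$ with $E'\subsetneq V^H$ in $\LL$.
Apply \eqref{eq SW} and sum over the conjugacy classes, using Theorem \ref{thm split}.

(4) A pair with $\dim_\CC E/E'=\gamma$ has empty open interval. It contributes $1$ to the sum in (1) when $k=2n\gamma-1$.

(2) and (5) Consider Definition \ref{def c} for $(nV,mV)$, with any $m\geq1$. There are no integers of type (i).
Those of type (ii) are $2n\dim_\CC(V^H/V^K)$, for all $H<K$ in $\Iso(V)$.
Those of type (iii) are $2n\dim_\CC V^H$ if $|W_H|$ is odd, and $2n\dim_\CC V^H-1$ if it is even.
Hence $c(nV,mV)$ is $2n\gamma$ if $r=0$ and $2n\gamma-1$ if $r>0$.
Theorem \ref{thm main} with $m=1$ gives (5). With $m$ large, together with Corollary \ref{cor limit}, it gives (2).

(3) Here $2n\gamma\geq4$. Take $m$ large. The map $\Pi_{k,n}\to\Pi_{k,n+m}\cong\omega_k(V)$ is surjective by Theorem \ref{thm main}. By Theorem \ref{thm split} its kernel is a quotient of
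\[
\bigoplus_{(H)}\pi_{2n\gamma-1}\big(F_H((n+m)V),F_H(nV)\big).
\]
By Lemma \ref{lem key} only the $r$ classes with $\dim_\CC V^H=\gamma$ and $|W_H|$ even contribute.
Each of these is maximal in $\Iso(V)$, so \eqref{eq triple} shows that its contribution is a quotient of $\Pi$. Since $d$ is odd and $l\geq2$, we have $\Pi\cong H^d(B;\ZZ/2)\cong\ZZ/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor uniform}]
Let $U$ be an irreducible representation which has multiplicity $\mu\geq k+3$ in $V$. As $G$ is finite, $\Iso(V\oplus U)=\Iso(V)$, so there are no integers of type (i).
For a pair $H<K$ of type (ii) we have $U^K\neq U^H$, and hence $\dim V^H-\dim V^K\geq\mu$. In type (iii) we have $\dim V^H\geq\mu$.
Thus $c(V,U)\geq k+2$, and adding $U$ induces an isomorphism on $\pi_k$ by Theorem \ref{thm main}.
There are only finitely many irreducible representations, so the truncated multiplicities take finitely many values and are eventually constant along any chain.
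\end{proof}

\end{document}
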